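\documentclass[10pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{bm}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator{\clip}{clip}
\newcommand{\eps}{\epsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\vg}{\bm g}
\newcommand{\vh}{\bm h}
\newcommand{\vx}{\bm x}
\newcommand{\vy}{\bm y}
\newcommand{\vz}{\bm z}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\SR}{\textsc{SwapRegret}}
\newcommand{\bx}[1]{\fbox{#1}}

\title{A Short Proof of the Swap Regret Lower Bound\\ in Extensive-Form Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

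\begin{document}

\maketitle

\begin{abstract}\noindent
\citet{DFGSZ24} showed that, in extensive-form games of size $m$, an oblivious adversary can keep the average swap regret of any learner at least $\eps$ for $\exp(\Omega(\min\{m^{1/14},\eps^{-1/6}\}))$ rounds. Their proof is a reduction from a lower bound for normal-form games, which has a substantial proof of its own. We give a short direct proof whose only outside ingredient is Hoeffding's inequality. It exhibits one explicit deviation and shows that this deviation is profitable in every round. The proof also improves the bound to $\exp(\Omega(\min\{m^{1/5},\eps^{-1/2}\}))$ and applies to single-stage Bayesian games, a case that those authors left open.
\end{abstract}

\section{Introduction}

A learner has low \emph{swap regret} if, in hindsight, no rule of the form ``whenever I played $\vx$, I should have played $\phi(\vx)$'' would have earned it much more \citep{BM07}. The notion matters in games because players who all have low swap regret play, on average, an approximate \emph{normal-form correlated equilibrium} \citep{Aumann74}.

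In an extensive-form game of size $m$, a player can have exponentially many pure strategies. Even so, \citet{PR24} and \citet{DDFG24} found algorithms that reach average swap regret $\eps$ in $m^{\tO(1/\eps)}$ rounds. \citet{DFGSZ24} then proved that no algorithm does so in $\mathrm{poly}(m,1/\eps)$ rounds. Table~\ref{tab:bounds} lists these results.

\begin{table}[htp]
\centering
\scalebox{.9}{%
\begin{tabular}{@{}llll@{}}
\bf Bound & \bf Rounds & \bf Decision problem & \bf Reference \\
\toprule
Upper & $m^{\tO(1/\eps)}$ & Any & \citet{PR24,DDFG24} \\ \midrule
Lower & $\exp(\Omega(\min\{m^{1/14},\eps^{-1/6}\}))$ & Act, observe, act & \citet{DFGSZ24} \\
Lower & $\exp(\Omega(\min\{m^{1/5},\eps^{-1/2}\}))$ & Observe, act & Theorem~\ref{th:main} \\
\bottomrule
\end{tabular}}
\caption{Rounds needed for average swap regret $\eps$ in tree-form decision problems with $m$ terminal nodes.}\label{tab:bounds}
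\end{table}

The existing proof of the lower bound has two layers. The first is the normal-form lower bound of \citet{DDFG24}. The second embeds that construction in a game tree and converts any learner for the tree into a learner for the normal-form problem. We replace both layers by one argument of about a page, which gives a stronger statement.

\begin{theorem}[Main theorem, informal]
Every learner needs $\exp(\Omega(\min\{m^{1/5},\eps^{-1/2}\}))$ rounds to guarantee average swap regret below $\eps$ in extensive-form games. This holds even if the adversary is oblivious and the learner makes one observation followed by one move.
\end{theorem}

\section{Preliminaries}

\paragraph{Tree-form decision problems.}
A player's view of an extensive-form game is a rooted tree. Each internal node is either a \emph{decision point}, where the player chooses a child, or an \emph{observation point}, where the environment does. Let $m$ be the number of terminal nodes. A pure strategy fixes a choice at each decision point. Its \emph{tree-form representation} is the vector in $\{0,1\}^m$ that marks the terminal nodes consistent with those choices. We write $\cX$ for the set of these vectors. A utility function $u:\cX\to[-1,1]$ is \emph{linear} if it is linear in this representation, that is, if it is a sum of weights over the marked terminal nodes.

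\paragraph{No-regret learning and swap regret.}
In round $t\in[T]=\{1,\dots,T\}$, the learner chooses a distribution $\pi^t\in\Delta(\cX)$ and is then shown a linear utility function $u^t:\cX\to[-1,1]$. The choice of $\pi^t$ may depend on $u^1,\dots,u^{t-1}$ and on private randomness. An \emph{oblivious} adversary draws the whole sequence $u^1,\dots,u^T$ in advance, independently of the learner. The \emph{(average) swap regret} is
\[
\SR(T):=\max_{\phi:\cX\to\cX}\ \frac1T\sum_{t=1}^T\ \E_{\vx\sim\pi^t}\big[u^t(\phi(\vx))-u^t(\vx)\big].
\]
The maximum is taken after play ends. Thus $\phi$ may depend on all of $u^1,\dots,u^T$, but the same $\phi$ must serve in every round.

\paragraph{Concentration.}
For vectors in $\mathbb R^n$ we use the \emph{normalized} inner product $\ip{\vz,\vz'}:=\frac1n\sum_{j}\vz[j]\vz'[j]$ and set $\norm{\vz}^2:=\ip{\vz,\vz}$. If $\vg$ is uniform on $\{-1,1\}^n$ and $\vz\in[-1,1]^n$ is independent of $\vg$, then the inequality of \citet{Hoeffding63} gives
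\begin{equation}\label{eq:hoeffding}
\Pr[\ip{\vg,\vz}>\delta]\le e^{-n\delta^2/2}\qquad\text{for every }\delta>0.
\end{equation}

\section{Previous Swap Regret Lower Bounds}

The results in this section are for comparison and credit. Our proof does not use them.

\subsection{Normal-form games}
\citet{PR24} and \citet{DDFG24} both proved lower bounds for a learner with a single decision point. The adversary of the latter paper arranges the rounds as the leaves of a binary tree and attaches actions to its vertices.

\begin{theorem}[\citealp{DDFG24}]\label{th:nf}
With $M$ actions and $T<M/4$ rounds, an oblivious adversary that rewards one action per round can force expected swap regret $\Omega(\log^{-6}T)$.
\end{theorem}

This needs more actions than rounds, so by itself it does not rule out $\mathrm{poly}(m,1/\eps)$ rounds.

\subsection{Extensive-form games and calibration}

\begin{theorem}[Theorem 4.1 of \citealp{DFGSZ24}]\label{th:old}
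For arbitrarily large $m$ there is a tree-form strategy set $\cX\subset\{0,1\}^m$ on which, whenever $T\le\exp(\Omega(\min\{m^{1/14},\eps^{-1/6}\}))$, some oblivious adversary forces every learner to have expected swap regret at least $\eps$.
\end{theorem}

The proof represents the actions of Theorem~\ref{th:nf} by random sign vectors, simulates a normal-form learner, and compares the utilities of the two learners with and without a deviation. The later version in \citet{ADFGSZ26} follows the same reduction, and we know of no other proof. We take two ideas from it: random sign vectors are nearly orthogonal and cannot be guessed, and a strategy can be labeled by the last such vector with which it is correlated.

Two further ideas come from work on calibrated forecasting. Swap regret under the squared loss is a classical tool there \citep{FV98,FKO25}. Splitting the coordinates into blocks that are resampled at different time scales is the basis of the quasi-polynomial calibration lower bound of \citet{Peng25}. (The exponential calibration lower bound of \citet{FGMS25} is deduced from Theorem~\ref{th:old}.) We also use the standard fact that an interval is covered by logarithmically many dyadic intervals. Our contribution is the deviation~\eqref{eq:phi}, which combines these ideas and makes Theorem~\ref{th:nf} unnecessary.

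\section{Main Result}

\begin{theorem}[Main theorem]\label{th:main}
For arbitrarily large $m$ there is a tree-form strategy set $\cX\subset\{0,1\}^m$, which is a product of simplices, such that the following holds. For every $\eps\in(0,1]$ and every number of rounds $T$ with
\[
\log_2T\le\tfrac18\min\{m^{1/5},\eps^{-1/2}\},
\]
some oblivious adversary forces every learner to have expected swap regret at least $\eps$.
\end{theorem}

Since $m^{1/5}\ge m^{1/14}$ and $\eps^{-1/2}\ge\eps^{-1/6}$, this contains Theorem~\ref{th:old}.

The idea is as follows. The learner must predict a matrix with $d\approx\log T$ rows under the squared loss, and row $k$ is replaced by fresh random signs every $2^k$ rounds. Each prediction $\vx$ has a \emph{date}: the last round whose random signs are correlated with it. The learner is unlikely to play $\vx$ until its date has passed. Our deviation moves each row of $\vx$ a small step toward the first value that the row takes after that date. In every later round, at least one of these $d$ steps points at the current value of its row. The gain from that step is linear in the step size, while the cost of all the steps is essentially quadratic.

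\paragraph{Extensive-form game instances.}
Let $D$ be a power of two, let $N:=2^{10}D^4$, and let $A$ be the set of multiples of $1/D$ in $[-1,1]$. The environment picks $j\in[N]$. The learner observes $j$ and picks $a\in A$. There are $m=N(2D+1)<(5D)^5$ terminal nodes $(j,a)$, and we identify $\cX$ with $A^N$. For any \emph{target} $\vy\in[-1,1]^N$, the utility function
\begin{equation}\label{eq:utility}
\vx\mapsto-\frac1{4N}\sum_{j=1}^N(\vx[j]-\vy[j])^2
\end{equation}
takes values in $[-1,0]$. It is linear in the tree-form representation, because it gives terminal node $(j,a)$ the weight $-(a-\vy[j])^2/(4N)$.

\paragraph{The adversarial environment.}
Suppose that $2\le T<2^D$, and let $d$ be the power of two with $2^{d/2}\le T<2^d$. Then $d$ divides $D$. We split every strategy $\vx$ into $d$ rows $\vx_0,\dots,\vx_{d-1}$ of length $n:=N/d\ge2^{10}d^3$, and likewise every target.

The adversary draws $\vg^1,\dots,\vg^T$ independently and uniformly from $\{-1,1\}^n$. Set $\vg^s:=\bm 0$ for $s=0$ and for $s>T$. In round $t$ it uses the utility function~\eqref{eq:utility} with the target
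\[
\vy^t_k:=\vg^{2^k\lfloor t/2^k\rfloor},\qquad\text{so that}\qquad u^t(\vx)=-\frac1{4d}\sum_{k=0}^{d-1}\norm{\vx_k-\vy^t_k}^2.
\]
This adversary is oblivious, and $u^t$ depends only on $\vg^1,\dots,\vg^t$.

\paragraph{The deviation.}
Let $\delta:=1/(8d)$. The \emph{date} $\tau(\vx)$ of a strategy $\vx$ is the largest $s\in[T]$ such that $\ip{\vg^s,\vx_k}>\delta$ for some row $k$, or $0$ if there is no such $s$. Let $s_k$ be the least multiple of $2^k$ greater than $\tau(\vx)$, and let $\vh_k:=\vg^{s_k}$ (see Figure~\ref{fig:rows}). Define
\begin{equation}\label{eq:phi}
\phi(\vx)_k:=\clip\Big(\vx_k+\frac1d\,\vh_k\Big),\qquad k=0,\dots,d-1,
\end{equation}
where $\clip$ moves each coordinate to the nearest point of $[-1,1]$. Since $1/d$ is a multiple of $1/D$, the map $\phi$ sends $\cX$ to $\cX$. It depends on $\vg^1,\dots,\vg^T$ but not on the round, so it is a valid deviation.

\begin{figure}[h]
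\centering
\setlength{\fboxsep}{2pt}
\begin{tabular}{c|ccccc|cccccccccc}
$t$ & 1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline
$k=0$ & 1&2&3&4&5&\bx6&7&8&9&10&11&12&13&14&15\\
$k=1$ & 0&2&2&4&4&\bx6&\bx6&8&8&10&10&12&12&14&14\\
$k=2$ & 0&0&0&4&4&4&4&\bx8&\bx8&\bx8&\bx8&12&12&12&12\\
$k=3$ & 0&0&0&0&0&0&0&\bx8&\bx8&\bx8&\bx8&\bx8&\bx8&\bx8&\bx8
\end{tabular}
\caption{The index $s$ with $\vy^t_k=\vg^s$, for $d=4$. The boxes mark the indices $s_k$ for a strategy of date $5$. Every column after the fifth contains a box.}\label{fig:rows}
\end{figure}

\paragraph{Analysis.}
Fix a learner and a round $t\in[T]$, and draw $\vx\sim\pi^t$. Let $F$ be the event that
\[
\tau(\vx)<t\qquad\text{and}\qquad\ip{\vg^r,\vg^s}\ge-\delta\ \text{ for all }r,s.
\]
We show that $F$ is likely, and that the deviation gains whenever $F$ holds.

\begin{lemma}\label{lem:likely}
$\Pr[\neg F]\le1/(32d^2)$.
\end{lemma}
\begin{proof}
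If $F$ fails, then $\ip{\vg^s,\vz}>\delta$ for some $s\in[T]$, where either $\vz=\vx_k$ and $s\ge t$, or $\vz=-\vg^r$ and $1\le r<s$. In both cases $\vz$ is independent of $\vg^s$; in the first, this is because the learner has seen only $u^1,\dots,u^{t-1}$. There are at most $dT+T^2\le2\cdot4^d$ such events, and $n\delta^2/2\ge8d$. By~\eqref{eq:hoeffding} and a union bound,
\[
\Pr[\neg F]\le2\cdot4^d e^{-8d}\le2\cdot64^{-d}\le\frac1{32d^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:gain}
If $F$ holds, then $u^t(\phi(\vx))-u^t(\vx)\ge1/(8d^2)$.
\end{lemma}
\begin{proof}
Let $\ell\ge0$ be the largest integer such that the interval $(\tau(\vx),t]$ contains a multiple of $2^\ell$. It exists, and $\ell<d$, because $0\le\tau(\vx)<t<2^d$. The interval contains only one multiple of $2^\ell$, since one of any two consecutive multiples is divisible by $2^{\ell+1}$. Hence $s_\ell=2^\ell\lfloor t/2^\ell\rfloor\in[T]$, and so $\ip{\vh_\ell,\vy^t_\ell}=1$.

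For every other row $k$, the event $F$ gives $\ip{\vh_k,\vy^t_k}\ge-\delta$. For every row $k$, we have $\ip{\vh_k,\vx_k}\le\delta$, because $s_k>\tau(\vx)$. Therefore
\[
\sum_{k=0}^{d-1}\ip{\vh_k,\vy^t_k-\vx_k}\ge1-2d\delta=\frac34.
\]
The target lies in $[-1,1]^N$, so clipping does not increase the distance to it. Expanding the square and using $\norm{\vh_k}\le1$, we obtain
\[
u^t(\phi(\vx))-u^t(\vx)
\ge\frac1{4d}\sum_{k=0}^{d-1}\Big(\frac2d\ip{\vh_k,\vy^t_k-\vx_k}-\frac1{d^2}\norm{\vh_k}^2\Big)
\ge\frac1{4d}\Big(\frac3{2d}-\frac1d\Big)=\frac1{8d^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The hypothesis gives $\log_2T\le m^{1/5}/8<D$, so the construction applies whenever $T\ge2$. When $F$ fails, the deviation loses at most $1$. By Lemmas~\ref{lem:likely} and~\ref{lem:gain}, its expected gain in each round is at least $1/(8d^2)-2\Pr[\neg F]\ge1/(16d^2)$. Averaging over the rounds and using $d\le2\log_2T$,
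\[
\E[\SR(T)]\ge\frac1{16d^2}\ge\frac1{64(\log_2T)^2}\ge\eps.
\]
If $T=1$, the adversary instead draws a uniform sign $\sigma$ and pays $\sigma$ if $\vx[1]\ge0$ and $-\sigma$ otherwise. This utility is linear. The learner earns $0$ in expectation and the best deviation earns $1\ge\eps$.
\end{proof}

\section{Conclusion and Future Research}

The exponential lower bound on swap regret in extensive-form games follows from one union bound and one expansion of a square. Our instance is a single-stage Bayesian decision problem with $N$ types and $2D+1$ actions. It therefore answers the first open question of \citet{DFGSZ24}: swap regret cannot be minimized in $\mathrm{poly}(m,1/\eps)$ rounds even over a product of simplices. We close with two quantitative questions.

\begin{enumerate}
\item For large $m$, the logarithm of the number of rounds needed now lies between $\Omega(\eps^{-1/2})$ and $\tO(\eps^{-1}\log m)$. What is the right power of $\eps$? Is it the same for products of simplices as for general trees?
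\item Can the term $m^{1/5}$ be replaced by $m^{1-o(1)}$, at least when $\eps$ is a sufficiently small inverse polynomial in $m$?
\end{enumerate}

\begin{thebibliography}{11}

\bibitem[Anagnostides et~al.(2026)]{ADFGSZ26}
I.~Anagnostides, C.~Daskalakis, G.~Farina, N.~Golowich, T.~Sandholm, and B.~H. Zhang.
On the complexity of correlated equilibria beyond normal-form games.
arXiv:2605.17665, 2026.

\bibitem[Aumann(1974)]{Aumann74}
R.~J. Aumann.
Subjectivity and correlation in randomized strategies.
\emph{Journal of Mathematical Economics}, 1(1):67--96, 1974.

\bibitem[Blum and Mansour(2007)]{BM07}
A.~Blum and Y.~Mansour.
From external to internal regret.
\emph{Journal of Machine Learning Research}, 8:1307--1324, 2007.

\bibitem[Dagan et~al.(2024)]{DDFG24}
Y.~Dagan, C.~Daskalakis, M.~Fishelson, and N.~Golowich.
From external to swap regret 2.0: An efficient reduction for large action spaces.
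In \emph{STOC}, 2024. arXiv:2310.19786.

\bibitem[Daskalakis et~al.(2024)]{DFGSZ24}
C.~Daskalakis, G.~Farina, N.~Golowich, T.~Sandholm, and B.~H. Zhang.
A lower bound on swap regret in extensive-form games.
arXiv:2406.13116, 2024.

\bibitem[Fishelson et~al.(2025a)]{FGMS25}
M.~Fishelson, N.~Golowich, M.~Mohri, and J.~Schneider.
High-dimensional calibration from swap regret.
In \emph{NeurIPS}, 2025. arXiv:2505.21460.

\bibitem[Fishelson et~al.(2025b)]{FKO25}
M.~Fishelson, R.~Kleinberg, P.~Okoroafor, R.~Paes~Leme, J.~Schneider, and Y.~Teng.
Full swap regret and discretized calibration.
arXiv:2502.09332, 2025.

\bibitem[Foster and Vohra(1998)]{FV98}
D.~P. Foster and R.~V. Vohra.
Asymptotic calibration.
\emph{Biometrika}, 85(2):379--390, 1998.

\bibitem[Hoeffding(1963)]{Hoeffding63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.

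\bibitem[Peng(2025)]{Peng25}
B.~Peng.
High dimensional online calibration in polynomial time.
In \emph{FOCS}, 2025. arXiv:2504.09096.

\bibitem[Peng and Rubinstein(2024)]{PR24}
B.~Peng and A.~Rubinstein.
Fast swap regret minimization and applications to approximate correlated equilibria.
In \emph{STOC}, 2024. arXiv:2310.19647.

\end{thebibliography}

\end{document}
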